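\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L^\infty$-estimates for monotone maps]{A short proof of the $L^\infty$-estimates for monotone maps related to non quadratic costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work with costs $c(x,y)=h(x-y)$, where $h\in C^2(\R^n)$ is homogeneous of degree $p\geq 2$ and has positive definite Hessian away from the origin. Guti\'errez and Montanari proved local $L^\infty$-estimates for the difference between an $h$-monotone map and an affine function. We give a short proof of these estimates, based on a two point inequality in which the cost appears only through its ellipticity ratio. The same inequality shows that locally integrable $h$-monotone maps are differentiable a.e.
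\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we give a short proof of the main theorem of Guti\'errez and Montanari \cite[Theorem 1]{GM3}. For a map $T$ that is monotone with respect to a non quadratic cost, that theorem bounds the supremum of $u(x)=Tx-Ax-b$ on a ball by the $L^{p-1}$-average of $u$ on a larger ball, with constants independent of $b$.

Throughout, the cost is $c(x,y)=h(x-y)$, where $h\in C^2(\R^n)$ is positively homogeneous of degree $p\geq 2$ and, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{eq:ellipticity}
\lambda|v|^2\leq \langle D^2h(z)v,v\rangle\leq \Lambda|v|^2\qquad\text{for all } z\in S^{n-1},\ v\in\R^n.
\end{equation}
A multivalued map $T:\R^n\to\mathcal P(\R^n)$, with domain $\dom(T)=\{x:T(x)\neq\emptyset\}$, is called $h$-monotone when
\begin{equation}\label{eq:monotone}
h(x-\xi)+h(y-\zeta)\leq h(x-\zeta)+h(y-\xi)\qquad\text{whenever }\xi\in T(x),\ \zeta\in T(y).
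\end{equation}
Optimal transport maps have this property, but optimality plays no role here.

Estimates for the displacement $Tx-x$ go back to Bouchitt\'e, Jimenez and Rajesh \cite{BJR}. Local versions are due to Goldman and Otto \cite{GO} for the quadratic cost, and to Guti\'errez and Montanari \cite{GM1} and Koch \cite{K} for costs of $p$-growth; a brief argument for $h(z)=|z|^p$ can be found in \cite[Section 3.1]{GKT}. When $p\neq2$, subtracting an affine function from $T$ does not in general preserve \eqref{eq:monotone}, so the estimate for arbitrary $A$ and $b$ does not reduce to these. We know two proofs of it. The one in \cite{GM3} uses Green's representation formula. Goldman and Koch \cite[Theorem 2]{GK} found a shorter one, based on convexity inequalities, which allows every $p>1$ and every exponent in the average. Both split \eqref{eq:monotone} into a main term and several errors. These carry degenerate weights of the type $(|y-Ay-b|+|u(y)|)^{p-2}$, and most of the work goes into comparing the weights and absorbing the errors.

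Our proof cancels the weight before the affine function is introduced. What remains of \eqref{eq:monotone} is the inequality of Lemma \ref{lm:two point}, which contains neither $h$ nor $p$. By the triangle inequality it bounds $|u(y)|$ in terms of $|u(x)|$ at every point $x$ of a cone with vertex $y$, and the theorem follows by averaging.

The ingredients have the following sources. The averaged Hessian in the proof of Lemma \ref{lm:two point} is taken from \cite[Section 2]{GM2} and \cite[Section 2]{GM3}. The closest earlier argument is the proof in \cite[Theorem 1]{GM2} that $T$ is single valued a.e., where estimates of angles produce a cone with opening depending only on $\Lambda/\lambda$. Our inequality \eqref{eq:cone} is a quantitative form of that cone property. Testing monotonicity at points that lie in the direction of $u(y)$ is the idea of \cite{BJR}, also used in \cite{GM3,GK}. For $h(z)=|z|^2$, Lemma \ref{lm:two point} is a classical characterization of monotone maps, see \cite{Min} and \cite[Chapter II]{Br}.

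The note is organized as follows. Section \ref{sec:prelim} contains the two point inequality, and Section \ref{sec:estimates} the $L^\infty$-estimate, Theorem \ref{thm:main}. These two sections use no outside results. In Section \ref{sec:diff} we apply them to show that $T$ is differentiable a.e.

\section{Preliminaries on $h$-monotone maps}\label{sec:prelim}

Set $\kappa=\Lambda/\lambda$. Since $D^2h$ is homogeneous of degree $p-2$, condition \eqref{eq:ellipticity} gives
\begin{equation}\label{eq:weight}
\lambda|z|^{p-2}I\leq D^2h(z)\leq\Lambda|z|^{p-2}I\qquad\text{for } z\neq0.
\end{equation}

\begin{lemma}\label{lm:two point}
Let $T$ be $h$-monotone, $x\neq y$, $\xi\in T(x)$, $\zeta\in T(y)$, and $e=(x-y)/|x-y|$. Then
\begin{equation}\label{eq:two point}
t\leq\kappa\,|\xi-\zeta+te|\qquad\text{for all } t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z(\sigma,\tau)=y-\zeta+\sigma(\zeta-\xi)+\tau(x-y)$ and
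\[
M=\int_0^1\!\!\int_0^1D^2h(z(\sigma,\tau))\,d\tau\,d\sigma,\qquad
\Phi=\int_0^1\!\!\int_0^1|z(\sigma,\tau)|^{p-2}\,d\tau\,d\sigma.
\]
For each $\sigma$, the vector $z(\sigma,\tau)$ vanishes for at most one $\tau$, because $x\neq y$. Hence $\Phi>0$, and by \eqref{eq:weight} the symmetric matrix $M$ satisfies $\lambda\Phi I\leq M\leq\Lambda\Phi I$. Integrating $-\partial_\tau\partial_\sigma\,[h(z(\sigma,\tau))]$ over the unit square and using \eqref{eq:monotone}, we get
\begin{equation}\label{eq:identity}
\langle M(x-y),\xi-\zeta\rangle=h(x-\zeta)+h(y-\xi)-h(x-\xi)-h(y-\zeta)\geq0.
\end{equation}
Therefore
\[
\lambda\Phi\,t\leq\langle Me,te\rangle\leq\langle Me,\xi-\zeta+te\rangle\leq\Lambda\Phi\,|\xi-\zeta+te|,
\]
and we divide by $\lambda\Phi$.
\end{proof}

\section{$L^\infty$-estimates for $h$-monotone maps minus affine functions}\label{sec:estimates}

For $q>0$, we write $T\in L^q_{\rm loc}(\R^n)$ if there is a measurable selection $x\mapsto Tx\in T(x)$, defined a.e., with $|Tx|^q$ locally integrable. Integrals of $u(x)=Tx-Ax-b$ refer to this selection, whereas suprema are taken over all the values of $T$:
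\[
\sup_B|u|=\sup\{|\zeta-Ay-b|:\ y\in B,\ \zeta\in T(y)\}.
\]
In particular, we do not need to know that $T$ is single valued a.e.

\begin{theorem}\label{thm:main}
Let $p\geq2$, and let $h\in C^2(\R^n)$ be positively homogeneous of degree $p$ and satisfy \eqref{eq:ellipticity}. Let $q>0$, let $T\in L^q_{\rm loc}(\R^n)$ be $h$-monotone, and let $u(x)=Tx-Ax-b$ with $A\in\R^{n\times n}$, $b\in\R^n$. Given $x_0\in\R^n$, $R>0$ and $0<\beta<1$, put
\[
E=\frac1R\left(\fint_{B_R(x_0)}|u(x)|^q\,dx\right)^{1/q}.
\]
Then
\begin{equation}\label{eq:main}
\sup_{B_{\beta R}(x_0)}|u|\leq
\begin{cases}
K\,R\,E^{q/(n+q)}&\text{if } E\leq(1-\beta)^{(n+q)/q},\\[2pt]
K\,(1-\beta)^{-n/q}\,R\,E&\text{if } E\geq(1-\beta)^{(n+q)/q},
\end{cases}
\end{equation}
where $K$ depends only on $n$, $q$, $\Lambda/\lambda$ and $\|A\|$.
\end{theorem}

For $q=p-1$ this is \cite[Theorem 1]{GM3}, the constants there being
\[
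K_1=K,\qquad K_2=K(1-\beta)^{-n/(p-1)},\qquad C(n,p,\beta)=(1-\beta)^{(n+p-1)/(p-1)}.
\]

\begin{proof}
Fix $y\in B_{\beta R}(x_0)$ and $\zeta\in T(y)$, and write $\zeta-Ay-b=t\omega$ with $t\geq0$ and $|\omega|=1$. We have to bound $t$. The plan is to compare $t$ with $|u|$ on a cone, to average over a sector of this cone, and to choose the radius of the sector.

\smallskip
\noindent{\bf Step 1.} Consider the open cone
\[
\Gamma=\left\{y+\rho e:\ \rho>0,\ |e|=1,\ |e-\omega|<\frac1{2\kappa}\right\}.
\]
If $x=y+\rho e\in\Gamma$ and $Tx$ is defined, then
\[
Tx-\zeta+te=u(x)+A(x-y)+t(e-\omega).
\]
So Lemma \ref{lm:two point} gives $t\leq\kappa|u(x)|+\kappa\|A\|\,|x-y|+t/2$, that is,
\begin{equation}\label{eq:cone}
t\leq2\kappa\big(|u(x)|+\|A\|\,|x-y|\big)\qquad\text{for a.e. } x\in\Gamma.
\end{equation}

\smallskip
\noindent{\bf Step 2.} For $0<s\leq1-\beta$, the sector $S=\Gamma\cap B_{sR}(y)$ lies in $B_R(x_0)$. Its measure is $\theta s^n|B_R(x_0)|$, where $\theta>0$ depends only on $n$ and $\kappa$. Hence
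\[
\operatorname*{ess\,inf}_S|u|\leq\left(\fint_S|u|^q\,dx\right)^{1/q}\leq(\theta s^n)^{-1/q}RE,
\]
and \eqref{eq:cone} yields
\begin{equation}\label{eq:all radii}
t\leq2\kappa R\left(\theta^{-1/q}s^{-n/q}E+\|A\|\,s\right).
\end{equation}

\smallskip
\noindent{\bf Step 3.} If $E=0$, letting $s\to0$ gives $t=0$. Otherwise take $s=\min\{E^{q/(n+q)},\,1-\beta\}$. Then $s\leq s^{-n/q}E$, and so
\[
t\leq K\,R\,s^{-n/q}E,\qquad K=2\kappa\left(\theta^{-1/q}+\|A\|\right).
\]
The two possible values of $s$ give the two cases of \eqref{eq:main}.
\end{proof}

\begin{remark}
Let $E_*=(1-\beta)^{(n+q)/q}$. The ratio of the second bound in \eqref{eq:main} to the first is $(E/E_*)^{n/(n+q)}$. Thus the threshold $E_*$ can be replaced by $\gamma E_*$ for any $\gamma>0$, provided $K$ is multiplied by $\max\{\gamma,1/\gamma\}$. The particular threshold computed in the proof in \cite{GM3} has this form, with $\gamma=\gamma(n,p)$.
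\end{remark}

\begin{remark}
Lemma \ref{lm:two point} and Theorem \ref{thm:main} hold for every $h\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ that satisfies \eqref{eq:weight} for some $p>1$, a class containing the costs in \cite{GK}. Only the finiteness of $\Phi$ and the identity in \eqref{eq:identity} need to be checked. If $1<p<2$, then $|z(\sigma,\tau)|\geq|x-y|\,|\tau-\tau_\sigma|$ for some $\tau_\sigma\in\R$, so $\int_0^1|z(\sigma,\tau)|^{p-2}d\tau$ is bounded uniformly in $\sigma$. For $p\geq2$ such a bound is obvious. Hence $\Phi<\infty$. Moreover, $\tau\mapsto Dh(z(\sigma,\tau))$ is continuous, and $C^1$ outside at most one point, with integrable derivative. It is therefore absolutely continuous, which justifies the integration in \eqref{eq:identity}.
\end{remark}

\section{Application to differentiability almost everywhere}\label{sec:diff}

In \cite[Theorem 11]{GM3} it is shown, using maps of bounded deformation, that an $h$-monotone map $T\in L^{p-1}_{\rm loc}(\R^n)$ satisfies $|Tx-Tx_0|=O(|x-x_0|^{1/(p-1)})$ at a.e.\ $x_0$. Differentiability a.e.\ is obtained in \cite[Corollary 5]{GM3} under an additional hypothesis on the averages of $T$. The next theorem strengthens both statements.

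Once Lemma \ref{lm:two point} is available, we can follow the proof of Mignot's theorem for standard monotone maps \cite{Mig,AA}, which rests on Minty's change of variables \cite{Min}. For general costs, that change of variables was used in \cite{MPW} and \cite{GM2} near points where $\det D^2_{xy}c\neq0$. Lemma \ref{lm:two point} makes it available globally, including on the diagonal.

We use two standard facts, see \cite[Chapter 3]{EG}. First, a Lipschitz map from a subset of $\R^n$ into $\R^n$ has a Lipschitz extension to $\R^n$. Second, if $F:\R^n\to\R^n$ is Lipschitz and $Z$ is the set of points where either $F$ is not differentiable or $\det DF=0$, then $|F(Z)|=0$. This follows from Rademacher's theorem and the area formula.

\begin{theorem}\label{thm:diff}
Let $h$ be as in Theorem \ref{thm:main} and let $T\in L^1_{\rm loc}(\R^n)$ be $h$-monotone. Then for a.e.\ $x_0$ there is a matrix $A\in\R^{n\times n}$ such that
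\[
\sup_{x\in B_R(x_0),\ \xi\in T(x)}|\xi-Tx_0-A(x-x_0)|=o(R)\qquad\text{as } R\to0.
\]
\end{theorem}

\begin{proof}
Taking $t=|x-y|$ in \eqref{eq:two point}, we have
\[
|x-y|\leq\kappa\,|(x+\xi)-(y+\zeta)|\qquad\text{whenever }\xi\in T(x),\ \zeta\in T(y).
\]
So there is a Lipschitz map $F:\R^n\to\R^n$ with $F(x+\xi)=x$ for all $x\in\dom(T)$ and $\xi\in T(x)$. Let $Z$ be as above. Almost every $x_0$ lies outside $F(Z)$ and is a Lebesgue point of $x\mapsto Tx$. Fix such a point and put $z_0=x_0+Tx_0$. Since $F(z_0)=x_0$, we have $z_0\notin Z$, so $L=DF(z_0)$ exists and is invertible.

From \eqref{eq:all radii} with $A=0$, $b=Tx_0$, $q=1$ and $s=\beta=1/2$,
\[
\sup_{x\in B_{R/2}(x_0),\ \xi\in T(x)}|\xi-Tx_0|\leq C(n,\kappa)\fint_{B_R(x_0)}|Tx-Tx_0|\,dx\to0\qquad\text{as } R\to0.
\]
Thus $z=x+\xi\to z_0$ as $x\to x_0$, uniformly in $\xi\in T(x)$, and consequently
\[
x-x_0=F(z)-F(z_0)=L(z-z_0)+o(|z-z_0|).
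\]
Since $L$ is invertible, this gives first $|z-z_0|=O(|x-x_0|)$, and then $z-z_0=L^{-1}(x-x_0)+o(|x-x_0|)$. The theorem follows with $A=L^{-1}-I$.
\end{proof}

\end{document}
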